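\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\exend}{\hfill$\Diamond$}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vO}{\varOmega}
\newcommand{\vP}{\varPi}
\newcommand{\vS}{\varSigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cu}{C_{\mathsf u}}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Ccinf}{C^{\infty}_{\mathsf c}}
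\newcommand{\pp}{\mathsf{pp}}
\newcommand{\ac}{\mathsf{ac}}
\newcommand{\sgc}{\mathsf{sc}}
\newcommand{\sing}{\mathsf{sing}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\card}{card}
\newcommand{\udens}{\overline{\dens}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the existence of the generalised Eberlein decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diffraction measure has a pure-point, an absolutely continuous and a singular continuous part. The existence problem for the generalised Eberlein decomposition asks whether each part is the Fourier transform of a measure. Strungaru proved this for structures supported in a Meyer set.
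We first extend his theorem on autocorrelations to structures that occupy infinitely many translates of a Meyer set, under a moment condition of order $\frac12$.
We then show that the answer is negative in general.
Our main counterexample is a repetitive tiling of the line by two intervals, of any irrational length ratio, which has uniform patch frequencies. It shows that the moment condition is optimal, and that an arbitrarily slow violation of the Meyer property can destroy the decomposition.
This answers a question of Spindeler and Strungaru and a question of Lenz and Strungaru, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Much of mathematical diffraction theory rests on reading spectral information off the autocorrelation. This works very well for Bragg peaks, and it is natural to hope for the same for the two kinds of diffuse scattering. We recall the classical decomposition behind this hope, and what is known about its refinement. In Section~\ref{sec:cryst}, we describe a construction from the theory of crystalline measures, which is our starting point. The results are summarised in Section~\ref{sec:results}.

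\subsection{Diffraction and the Eberlein decomposition}

Following Hof \cite{Hof}, one models a solid by a translation-bounded measure $\omega$ on $\RR^d$, and its diffraction by the Fourier transform $\widehat\gamma$ of its autocorrelation $\gamma$, see \cite{TAO} for background. This is a positive measure, with Lebesgue decomposition
\[
\widehat\gamma\,=\,(\widehat\gamma)_{\pp}+(\widehat\gamma)_{\ac}+(\widehat\gamma)_{\sgc}\, .
\]
Eberlein \cite{Ebe} split a weakly almost periodic function into a Bohr almost periodic function and a function whose modulus has mean zero. Gil de Lamadrid and Argabright \cite{GA90} carried this over to measures. As a result, $\gamma$ is the sum of two measures whose transforms are $(\widehat\gamma)_{\pp}$ and $(\widehat\gamma)_{\ac}+(\widehat\gamma)_{\sgc}$, see \cite{MoSt}.

\subsection{The generalised decomposition and Meyer sets}

A splitting $\gamma=\gamma_{\pp}+\gamma_{\ac}+\gamma_{\sgc}$ into three measures that transform into the three parts of $\widehat\gamma$ is called a \emph{generalised Eberlein decomposition}. Strungaru \cite{Str20,Str21} proved that it exists for Fourier transformable measures supported in a Meyer set. Recall that a Delone set $\vL$ is a \emph{Meyer set} if $\vL-\vL$ is uniformly discrete. It is equivalent to ask that $\vL-\vL$ has boundedly many points per unit ball \cite{Lag96,LO15}. If $\vL-\vL$ is only locally finite, then $\vL$ has \emph{finite local complexity}.

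\smallskip

Spindeler and Strungaru studied the decomposition within a class of tempered distributions \cite{SS1} and within the class of semi-measures \cite{SS2}. They single out its existence within the class of measures as an important open problem of diffraction theory, and they ask in \cite[Question~1.1]{SS1} whether every positive definite measure on $\RR^d$ admits it. To our knowledge, this has been open also for autocorrelations of point sets of finite local complexity.

\smallskip

One may also try to split $\omega$ itself. For ergodic systems, Aujogue \cite{Auj} obtained two summands, whose diffractions are the pure-point and the continuous part of $\widehat\gamma$. Lenz and Strungaru \cite[Question~8.1]{LS} ask for three summands, whose diffractions are the three parts of $\widehat\gamma$. They call this a \emph{refined Eberlein decomposition} of $\omega$.

\subsection{Exotic crystalline measures}\label{sec:cryst}

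Kolountzakis \cite{Kol} built crystalline measures by adding up periodic measures with growing gaps around the origin, see also \cite{BSS,Fav}. Maz\'a\v{c}, Richard and Strungaru \cite[Sec.~5]{MRS} recently considered sums
\begin{equation}\label{eq:MRS}
\sum_m \vO_m*\mu_m\, ,
\end{equation}
where $\mu_m$ is such a periodic measure, and $\vO_m$ is a finitely supported measure with large total variation and small Fourier transform. The latter measures go back to Kahane and Salem \cite{KS}, compare \cite[Prop.~7.1]{AG74} and \cite{BS}. The gaps make \eqref{eq:MRS} a measure, and the factors $\widehat{\vO_m}$ make its Fourier transform translation bounded. The large masses cause wild growth at infinity, which is the purpose of the construction in \cite{MRS}.

\smallskip

Our observation is that a gap may result from cancellation between two spectral types. Discarding one of the types then fills the gap, and all the masses $\vO_m$ pile up near the origin.

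\subsection{Overview of the article}\label{sec:results}

We begin with an existence result. Suppose that $\omega$ is carried by a sequence of translates of one Meyer set, and attach to each point the number of the first translate containing it. If the square root of this number has finite mean, then the generalised Eberlein decomposition exists (Theorem~\ref{thm:moment}). For autocorrelations, Strungaru's existence theorem is the case of a single translate. In a cut-and-project scheme with internal space $\RR^m$, a bounded window may thus be replaced by a finite moment of order $m/2$ (Corollary~\ref{cor:cps}).

\smallskip

We then give two counterexamples. The first one is a positive definite measure modelled on \eqref{eq:MRS}, for which even $\gamma_{\pp}$ fails to be a measure (Theorem~\ref{thm:first}). It is not translation bounded, and thus says nothing about diffraction. The second one is our main result (Theorem~\ref{thm:main}). It is a strictly ergodic sequence of two letters with the following property. If the letters are realised as intervals, then the autocorrelation of the vertex set has a generalised Eberlein decomposition if and only if the ratio of the two lengths is rational. The vertex set can be made to satisfy any prescribed weaker moment condition, and the number of its differences per unit interval can grow as slowly as we please. Both questions above thus have a negative answer, in every dimension (Corollary~\ref{cor:all}).

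\smallskip

Our example is not linearly repetitive by design, and we do not decide whether the decomposition exists for all linearly repetitive sets. Also, we prove optimality of the exponent $m/2$ only for $m=1$.

\medskip

Section~\ref{sec:prelim} expresses the three components of $\gamma$ through projections in a Hilbert space. The moment criterion is proved in Section~\ref{sec:moment}. Section~\ref{sec:first} contains the first counterexample, together with a digital sequence that lets us imitate it without negative weights. The tiling is constructed and analysed in Section~\ref{sec:tiling}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The components of a positive definite measure}

All measures are complex Radon measures. We write $\ee(t)=\exp(2\pi\mathrm i t)$, $\chi_k(x)=\ee(k\cdot x)$, $\widehat f(k)=\int f\,\overline{\chi_k}$ and $\widetilde f(x)=\overline{f(-x)}$. The closed ball of radius $r$ about $x$ is $B_r(x)$, and we put $B=B_2(0)$. A measure $\mu$ is \emph{translation bounded} if $\|\mu\|_B=\sup_x|\mu|(x+B)$ is finite. The letter $\alpha$ always stands for one of $\pp,\ac,\sgc$.

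A positive definite measure $\gamma$ extends to a tempered distribution, and $\widehat\gamma$ is a positive translation-bounded measure \cite{AG74,MoSt}. Hence, each $(\widehat\gamma)_\alpha$ is tempered.

\begin{definition}[generalised Eberlein decomposition]
Let $\gamma$ be a positive definite measure on $\RR^d$, and let $\gamma_\alpha$ be the tempered distribution with Fourier transform $(\widehat\gamma)_\alpha$. We say that $\gamma_\alpha$ \emph{is a measure on} an open set $O$ if it agrees on $\Ccinf(O)$ with a measure on $O$. If all three $\gamma_\alpha$ are measures on $\RR^d$, then $\gamma$ has a \emph{generalised Eberlein decomposition}.
\end{definition}

This agrees with the definition in \cite{Str20}, which uses the Fourier transform of measures from \cite{AG74}. Indeed, a measure with transform $(\widehat\gamma)_\alpha$ in that sense coincides with $\gamma_\alpha$ on all $f*\widetilde g$ with $f,g\in\Ccinf(\RR^d)$, and hence on $\Ccinf(\RR^d)$. Conversely, if $\gamma_\alpha$ is a measure, then it is positive definite and therefore transformable. We quote the classical result, see \cite[Sec.~4.10]{MoSt} or \cite[Thm.~7.10]{Str17}.

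\begin{lemma}[Eberlein decomposition]\label{lem:eberlein}
If $\gamma$ is positive definite and translation bounded, then $\gamma_{\pp}$ is a translation-bounded measure. \qed
\end{lemma}

Let $\omega$ be translation bounded, and let $(A_n)$ be a van Hove sequence. The \emph{autocorrelation} of $\omega$ is the vague limit $\gamma$ of $\omega|_{A_n}*\widetilde{\omega|_{A_n}}/\vol(A_n)$, if it exists. It is positive definite and translation bounded, and for $f,g\in\Cc(\RR^d)$ it satisfies \cite[Sec.~1]{LSS}
\begin{equation}\label{eq:auto}
(\gamma*f*\widetilde g)(0)\,=\,\lim_{n\to\infty}\frac1{\vol(A_n)}\int_{A_n}(f*\omega)(x)\,\overline{(g*\omega)(x)}\dd x\, .
\end{equation}

\subsection{Spectral projections}\label{sec:hilbert}

We view diffraction as a unitary representation, in the spirit of \cite{LS}. Fix a free ultrafilter on $\NN$. For bounded measurable $F$, let $M(F)$ be the limit of $\vol(A_n)^{-1}\int_{A_n}F$ along this ultrafilter. Then $M$ is a translation-invariant mean. Let $\cH$ be the Hausdorff completion of the space $\Cu(\RR^d)$ of bounded uniformly continuous functions with respect to $\langle F,G\rangle=M(F\overline G)$.

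The translations $T_tF=F(\cdot+t)$ form a strongly continuous unitary group on $\cH$. Thus, there are finite measures $\sigma_{F,G}$ such that $\langle T_tF,G\rangle=\int\chi_t\dd\sigma_{F,G}$. The space $\cH$ is the orthogonal sum of the three invariant subspaces $\cH_\alpha$ of vectors $F$ for which $\sigma_F=\sigma_{F,F}$ has type $\alpha$. The corresponding projections $P_\alpha$ satisfy $\sigma_{P_\alpha F,G}=(\sigma_{F,G})_\alpha$.

\begin{lemma}[spectral projections]\label{lem:proj}
The projection $P_\alpha$ commutes with translations, with convolution by integrable functions, and with multiplication by characters. If $\omega$ has autocorrelation $\gamma$, then we have for all $f,g\in\Ccinf(\RR^d)$ and $t\in\RR^d$ that
\[
(\gamma_\alpha*f*\widetilde g)(t)\,=\,\langle P_\alpha T_t(f*\omega),\,g*\omega\rangle\, .
\]
\end{lemma}

\begin{proof}
Each $\cH_\alpha$ is invariant under $T_t$, and hence under $F\mapsto f*F=\int f(t)T_{-t}F\dd t$. Multiplication by a character is unitary and translates every spectral measure, so it also preserves each $\cH_\alpha$. Applying \eqref{eq:auto} to $T_tf$ shows $\sigma_{f*\omega,\,g*\omega}=\widehat f\;\overline{\widehat g}\;\widehat\gamma$. Taking the part of type $\alpha$ gives the formula.
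\end{proof}

\subsection{Sequences}

On the line, we take $A_N=[-N,N]$ unless stated otherwise. Averaging over $\{-N,\ldots,N\}$ along the same ultrafilter gives a mean $M$ on $\ell^\infty(\ZZ)$. We write $\dens(A)=M(\one_A)$, and $\udens(A)$ for the upper density along these intervals. As above, we obtain a Hilbert space $\cK$ with the unitary shift $SF=F(\cdot+1)$, spectral measures on $\RR/\ZZ$, and projections that we again call $P_\alpha$. They commute with $S$ and with multiplication by characters, and hence with multiplication by any periodic sequence. In both spaces, we abbreviate
\[
P\,=\,P_{\pp}+P_{\sgc}\, ,\qquad\text{and we put}\qquad \gamma_{\sing}\,=\,\gamma_{\pp}+\gamma_{\sgc}\, .
\]

\begin{lemma}[from sequences to functions]\label{lem:J}
For $f\in\Cc(\RR)$, the formula $J_fF=\sum_nF(n)f(\cdot-n)$ defines a bounded operator $J_f:\cK\to\cH$ with $P_\alpha J_f=J_fP_\alpha$. Moreover,
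\[
\langle J_fF,J_gG\rangle\,=\,\sum_{h\in\ZZ}\langle S^hF,G\rangle\,(f*\widetilde g)(-h)\, .
\]
\end{lemma}

\begin{proof}
For bounded sequences, the formula follows by expanding the product. The sum is finite, so $J_f$ is bounded. As $T_1J_f=J_fS$, we have $\|R(T_1)J_fF\|\leq\|J_f\|\,\|R(S)F\|$ for every Laurent polynomial $R$. Thus, the image of $\sigma_{J_fF}$ in $\RR/\ZZ$ is at most $\|J_f\|^2\sigma_F$. A finite positive measure on $\RR$ whose image in $\RR/\ZZ$ has type $\alpha$ is itself of type $\alpha$. Hence $J_f\cK_\alpha\subset\cH_\alpha$ for all three types.
\end{proof}

\section{A moment criterion for existence}\label{sec:moment}

A \emph{cut-and-project scheme} is given by a lattice $\cL=\{(x,x^\star):x\in L\}$ in $\RR^d\times\RR^m$, $m\geq0$, which projects injectively onto $L\subset\RR^d$ and densely into $\RR^m$. For a bounded window $W\subset\RR^m$, we call $\{x\in L:x^\star\in W\}$ a \emph{model set}. Model sets are uniformly discrete. By Meyer's theorem, every Meyer set is covered by finitely many translates of a model set, see \cite{Mey72} and \cite[Thm.~M]{LO15}.

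The next estimate uses the reproducing identity behind Strungaru's ping-pong lemma \cite[Lem.~3.3]{Str20}. We apply it to one factor of the correlation only, so that the other factor is unrestricted. For translation-bounded $\nu$, let $D(\nu)$ be the limit of $|\nu|(A_n)/\vol(A_n)$ along our ultrafilter. By Fubini's theorem and the van Hove property, the function $x\mapsto|\nu|(x+B)$ has mean $\vol(B)D(\nu)$. Therefore,
\begin{equation}\label{eq:ms}
M\bigl(|\nu|(\cdot+B)^2\bigr)\,\leq\,\vol(B)\,\|\nu\|_B\,D(\nu)\, .
\end{equation}

\begin{lemma}[one-sided estimate]\label{lem:onesided}
For every model set $\vG\subset\RR^d$, there is a constant $C$ with the following property. Let $\mu$ and $\nu$ be translation-bounded measures, with $\mu$ supported in a translate of $\vG$. Let $f,g\in\Ccinf(\RR^d)$ be such that $f*\widetilde g$ is supported in some ball of radius $1$. Then
\[
\bigl|\langle P_\alpha(f*\mu),\,g*\nu\rangle\bigr|\,\leq\,C\,\|f*\widetilde g\|_\infty\,\bigl(\|\mu\|_B\,D(\mu)\,\|\nu\|_B\,D(\nu)\bigr)^{1/2}.
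\]
\end{lemma}

\begin{proof}
Translating both measures, we may assume $\supp(\mu)\subset\vG$. Take $h\in\Ccinf(\RR^m)$ with $0\leq h\leq1$ and $h=1$ on the window, and put $\varpi=\sum_{x\in L}h(x^\star)\delta_x$. Choose $0<\rho\leq1$ such that distinct points of $\supp(\varpi)$ are more than $2\rho$ apart. Choose a real even function $\varphi\in\Ccinf(\RR^d)$ supported in $B_\rho(0)$ with $\|\varphi\|_2=1$. For $x\in\supp(\varpi)$, we have $(\varphi*\varphi*\mu)(x)=\mu(\{x\})$, and thus
\begin{equation}\label{eq:pingpong}
\mu\,=\,(\varphi*\varphi*\mu)\cdot\varpi\, .
\end{equation}

The Poisson summation formula for $\cL$ gives $\varpi=\sum_jc_j\chi_{k_j}$ as distributions. Here, $(-k_j,k_j')$ runs through the dual lattice, and $c_j=\dens(\cL)\widehat h(k'_j)$. As $\widehat h$ decays rapidly, we have $\sum_j|c_j|(1+|k_j|)^{-d-1}<\infty$. For $u,v\in\Ccinf(\RR^d)$ and $F\in\Cu(\RR^d)$, consider
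\[
R_{u,v}F\,:=\,u*\bigl((v*F)\cdot\varpi\bigr)\,=\,\sum_jc_j\;u*\bigl(\chi_{k_j}\cdot(v*F)\bigr)\, .
\]
We have $u*(\chi_k\cdot(v*F))=\chi_k\cdot((\overline{\chi_k}u)*v*F)$, and integration by parts shows that $\|(\overline{\chi_k}u)*v\|_1=O((1+|k|)^{-d-1})$. So the series converges in operator norm, both on $\Cu(\RR^d)$ and on $\cH$. By Lemma~\ref{lem:proj}, $R_{u,v}$ commutes with $P_\alpha$. Taking adjoints term by term and using that $\varpi$ is real, we find $R_{u,v}^*=R_{\widetilde v,\widetilde u}$.

By \eqref{eq:pingpong}, we have $f*\mu=R_{f,\varphi}(\varphi*\mu)$. It follows that
\[
\langle P_\alpha(f*\mu),\,g*\nu\rangle\,=\,\langle P_\alpha(\varphi*\mu),\,G\rangle\, ,\qquad\text{where}\quad G\,=\,\varphi*\bigl((\widetilde f*g*\nu)\cdot\varpi\bigr)\, .
\]
The function $\widetilde f*g$ is supported in some ball $B_1(y)$, and at most one point of $\supp(\varpi)$ contributes to $G(x)$. Hence
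\[
|G(x)|\,\leq\,\|\varphi\|_\infty\|f*\widetilde g\|_\infty\,|\nu|(x-y+B)
\qquad\text{and}\qquad
|(\varphi*\mu)(x)|\,\leq\,\|\varphi\|_\infty\,|\mu|(x+B)\, .
\]
The Cauchy--Schwarz inequality and \eqref{eq:ms} give the claim with $C=\vol(B)\|\varphi\|_\infty^2$.
\end{proof}

\begin{theorem}[moment criterion]\label{thm:moment}
Let $\vG\subset\RR^d$ be a Meyer set, and let $t_1,t_2,\ldots\in\RR^d$ be arbitrary. Let $\omega$ be a translation-bounded measure concentrated on $\bigcup_a(t_a+\vG)$, with autocorrelation $\gamma$ along a van Hove sequence $(A_n)$. Write $a(x)$ for the least $a$ such that $x\in t_a+\vG$, and assume that
\begin{equation}\label{eq:moment}
\kappa\,:=\,\limsup_{n\to\infty}\frac1{\vol(A_n)}\int_{A_n}\sqrt{a(x)}\,\dd|\omega|(x)\,<\,\infty\, .
\end{equation}
Then $\gamma_{\pp}$, $\gamma_{\ac}$ and $\gamma_{\sgc}$ are translation-bounded measures.
\end{theorem}

\begin{proof}
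By Meyer's theorem, we may assume that $\vG$ is a model set, as this increases $a(x)$ by a bounded factor at most. Let $\omega_a$ and $\nu_a$ be the restrictions of $\omega$ to $\{x:a(x)=a\}$ and to $\{x:a(x)\geq a\}$. Using $\sum_{a\leq b}a^{-1/2}\leq2\sqrt b$ and estimating finite partial sums, we infer from \eqref{eq:moment} that
\[
\sum_a a^{1/2}D(\omega_a)\,\leq\,\kappa\, ,\qquad\sum_aa^{-1/2}D(\nu_a)\,\leq\,2\kappa\, ,\qquad D(\nu_a)\,\leq\,\kappa\,a^{-1/2}\, .
\]
In particular, $\sum_a(D(\omega_a)D(\nu_a))^{1/2}\leq\sqrt2\,\kappa$.

Take $f,g$ as in Lemma~\ref{lem:onesided}, and abbreviate $[\mu,\nu]=\langle P_\alpha(f*\mu),g*\nu\rangle$. Covering the supports of $f$ and $g$ by finitely many translates of $B$, we see from \eqref{eq:ms} that $[\nu_a,\nu_a]\to0$. Since $\nu_1=\omega$ and $\nu_a=\omega_a+\nu_{a+1}$, telescoping gives
\[
(\gamma_\alpha*f*\widetilde g)(0)\,=\,[\omega,\omega]\,=\,\sum_{a\geq1}\bigl([\omega_a,\nu_a]+[\nu_{a+1},\omega_a]\bigr)\, .
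\]
Lemma~\ref{lem:onesided} applies to the first summand. As $P_\alpha$ is self-adjoint, it also applies to the second, with $f$ and $g$ exchanged. We obtain
\[
\bigl|(\gamma_\alpha*f*\widetilde g)(0)\bigr|\,\leq\,3C\kappa\,\|\omega\|_B\,\|f*\widetilde g\|_\infty\, .
\]
Now let $f$ be supported in any ball of radius $\frac12$, and let $g$ run through an approximate identity. This yields $|(\gamma_\alpha*f)(0)|\leq3C\kappa\|\omega\|_B\|f\|_\infty$. The constant does not depend on the ball, so $\gamma_\alpha$ is a translation-bounded measure.
\end{proof}

\begin{cor}[unbounded windows]\label{cor:cps}
Consider a cut-and-project scheme with internal space $\RR^m$, $m\geq1$. Let $\omega$ be a translation-bounded measure concentrated on $L$, with autocorrelation $\gamma$ along $(A_n)$. If
\[
\limsup_{n\to\infty}\frac1{\vol(A_n)}\int_{A_n}|x^\star|^{m/2}\dd|\omega|(x)\,<\,\infty\, ,
\]
then $\gamma$ has a generalised Eberlein decomposition. For $m\leq4$, it thus suffices that the internal coordinate is bounded in mean square.
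\end{cor}

\begin{proof}
Enumerate the cubes $z+[0,1)^m$ with $z\in\ZZ^m$ by increasing $|z|$, and choose $t_a\in L$ with $t_a^\star$ in the $a$-th cube. Let $\vG$ be the model set with window $[-1,1]^m$. Then $a(x)=O((1+|x^\star|)^m)$ on $L$, so \eqref{eq:moment} holds.
\end{proof}

\section{Gaps from cancellation between spectral types}\label{sec:first}

\subsection{A first counterexample}

The measure $\delta_{N\ZZ}-\delta_0$ vanishes on $(-N,N)$. Its Fourier transform is $N^{-1}\delta_{\ZZ/N}-\lambda$, with $\lambda$ the Lebesgue measure. Neither of these two terms comes from a measure that vanishes near the origin. We use such measures as the building blocks in \eqref{eq:MRS}.

\begin{theorem}[failure without translation boundedness]\label{thm:first}
There is a positive definite measure $\gamma$ on $\RR$, with locally finite support and with $|\gamma|([-r,r])\leq2r+3$ for all $r>0$, such that neither $\gamma_{\pp}$ nor $\gamma_{\ac}$ is a measure.
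\end{theorem}

\begin{proof}
We recall the Kahane--Salem measures, as in \cite[Sec.~5]{MRS}. The Fourier transform of $\delta_0+\delta_a+\delta_b-\delta_{a+b}$ is bounded by $2\sqrt2$. A convolution of $n$ such measures with rationally independent parameters has total variation $4^n$, while its transform is bounded by $2^{3n/2}$. Choosing small parameters, translating and normalising, we get for each $m\in\NN$ a measure $\vartheta_m$ with finite support in $(2^{-m-1},2^{-m})$ such that $\|\vartheta_m\|\geq2^m$ and $\|\widehat{\vartheta_m}\|_\infty\leq1$. Put
\[
\vO_m\,=\,2^{-m-2}\bigl(2\delta_0+\vartheta_m+\widetilde{\vartheta_m}\bigr)\, ,\qquad\text{so that}\qquad0\,\leq\,\widehat{\vO_m}\,\leq\,2^{-m}\, .
\]
Choose integers $N_m\geq2^m(1+\|\vO_m\|)$, and define
\[
\gamma\,=\,\delta_0+\sum_{m\geq1}\vO_m*(\delta_{N_m\ZZ}-\delta_0)\, .
\]
The gaps grow, so $\gamma$ has locally finite support. The $m$-th summand has variation at most $2(r+1)\|\vO_m\|/N_m\leq2^{1-m}(r+1)$ on $[-r,r]$. This gives the growth bound, and convergence in $\cS'(\RR)$. Hence
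\[
\widehat\gamma\,=\,\Bigl(1-\sum_m\widehat{\vO_m}\Bigr)\lambda\,+\,\sum_m\widehat{\vO_m}\,N_m^{-1}\delta_{\ZZ/N_m}\, ,
\]
where both series converge with respect to $\|\cdot\|_B$. Both terms are positive, so $\gamma$ is positive definite. We read off $\gamma_{\sgc}=0$ and $\gamma_{\ac}=\delta_0-\sum_m\vO_m$ in $\cS'(\RR)$. On $(2^{-m-1},2^{-m})$, this distribution equals $-2^{-m-2}\vartheta_m$, which has total variation at least $\frac14$. Thus $\gamma_{\ac}$ is not a measure, and neither is $\gamma_{\pp}=\gamma-\gamma_{\ac}$.
\end{proof}

For an autocorrelation, Lemma~\ref{lem:eberlein} forces the cancellation to occur between the two continuous types. For a point set, moreover, the signs of $\vO_m$ cannot be put in by hand. They will be produced by the projection $P$, acting on the following sequence.

\subsection{A digital sequence of mixed spectral type}

Our sequence is a quadratic form in the digits of $n$, like the Rudin--Shapiro sequence and its generalisations \cite{AL}. That the spectral type of such a group extension of an odometer can depend on the character is well known, see \cite{MN,FM}. We need a version in which the singular characters form a set that is very far from a subgroup.

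Every integer has a unique finite expansion $n=\sum_{i\geq0}n_i3^i$ with digits $n_i\in\{-1,0,1\}$. An \emph{$r$-block} is an interval $\{n\in\ZZ:|n-3^rk|<3^r/2\}$ with $k\in\ZZ$. On an $r$-block, the digits of index at least $r$ are fixed, and the others take all values independently. The sets
\[
I_i\,=\,\{l\in\ZZ:(i+1)^3\leq l<(i+2)^3\}\, ,\qquad i\geq0\, ,
\]
are disjoint, with $\min I_i>i$ and $\card I_i\geq(i+1)^2$. Fix a sequence $(s_i)_{i\geq0}$ in $\NN_0$ such that, for every $s\in\NN_0$, there are infinitely many $k$ with
\begin{equation}\label{eq:slopes}
s_i\,=\,s\qquad\text{for all } i\in\{k\}\cup I_k\, .
\end{equation}
This is achieved by keeping $s_i$ constant on sufficiently long intervals. Define $X_r:\ZZ\to\ZZ^2$ by
\[
X_r(n)\,=\,\sum_{i\geq r}\,\sum_{l\in I_i}n_i\,n_l\cdot(1,s_i^2)\, ,\qquad X\,=\,X_0\, .
\]
Then $X_r$ is constant on $r$-blocks. The difference $X-X_r$ is periodic, as it only involves digits of index less than $(r+1)^3$.

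For odd $Q\in\NN$ and $\xi\in Q^{-1}\ZZ^2$, put $\psi_\xi(n)=\ee(\xi\cdot X(n))$. We call $\xi$ \emph{resonant} if $\xi_1+s^2\xi_2\in\ZZ$ for some $s\in\NN_0$. A sequence has a \emph{uniform mean} if its averages over intervals converge as the length grows, uniformly in the position.

\begin{lemma}[spectral types]\label{lem:types}
Let $Q$ be odd and $\xi\in Q^{-1}\ZZ^2$.
\begin{itemize}
\item[(a)] If $\xi\notin\ZZ^2$, then $\eta\,\psi_\xi$ has uniform mean zero for every periodic sequence $\eta$.
\item[(b)] If $\xi$ is resonant, then $P\psi_\xi=\psi_\xi$.
\item[(c)] If $\xi$ is not resonant, then $P\psi_\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\tau_i=\xi_1+s_i^2\xi_2$, we have $\xi\cdot X(n)=\sum_i\sum_{l\in I_i}\tau_i\,n_in_l$.

\smallskip
\noindent\textbf{Ad (a):} It suffices to treat $\eta(n)=\ee(\theta n)$. There is $s\in\{0,1\}$ with $\tau=\xi_1+s^2\xi_2\notin\ZZ$. Choose indices $i_1<l_1<i_2<l_2<\cdots$ with $s_{i_j}=s$, $l_j\in I_{i_j}$ and $i_{j+1}>\max I_{l_j}$. Fix $k$, and freeze all digits except $x_j=n_{i_j}$ and $y_j=n_{l_j}$ for $j\leq k$. No monomial links two different pairs, so the phase $\theta n+\xi\cdot X(n)$ equals a constant plus $\sum_{j\leq k}(\tau x_jy_j+a_jx_j+b_jy_j)$, for certain real numbers $a_j,b_j$. Now
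\[
\varrho\,:=\,\max_{a,b\in\RR/\ZZ}\,\Bigl|\frac19\sum_{x,y\in\{-1,0,1\}}\ee(\tau xy+ax+by)\Bigr|\,<\,1\, ,
\]
since equality would force all nine terms to be $1$, and hence $\tau\in\ZZ$. Thus, the average of $\eta\psi_\xi$ over any $r$-block with $r>l_k$ has modulus at most $\varrho^k$. As $k$ is arbitrary, the claim follows.

\smallskip
\noindent\textbf{Ad (b):} Let $\xi_1+s^2\xi_2\in\ZZ$, and take $k$ as in \eqref{eq:slopes}. Every monomial containing a digit with index in $I_k$ has an integer coefficient, so $\psi_\xi$ does not depend on these digits. Adding $h_k=3^{\min I_k}$ to $n$ changes no other digit, unless $n_l=1$ for all $l\in I_k$. Therefore,
\[
\int|\ee(h_k\theta)-1|^2\dd\sigma_{\psi_\xi}(\theta)\,=\,\|S^{h_k}\psi_\xi-\psi_\xi\|^2\,\leq\,4\cdot3^{-\card I_k}\,\longrightarrow\,0
\]
along these $k$. By the Riemann--Lebesgue lemma, the contribution of the absolutely continuous part of $\sigma_{\psi_\xi}$ tends to twice its mass. So this part vanishes.

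\smallskip
\noindent\textbf{Ad (c):} Fix $h\geq1$, write $n'=n+h$, and let $t(n)$ be the largest index at which the digits of $n$ and $n'$ differ. We have $t(n)<r$ precisely if $n$ and $n'$ lie in the same $r$-block. Hence $3^{t(n)+1}>h$, the set $\{n:t(n)\geq r\}$ has density at most $h3^{-r}$, and $\{n:t(n)=t\}$ is a union of residue classes modulo $3^{t+1}$. On such a class, the digits $n_i,n_i'$ with $i\leq t$ are fixed, and $\psi_\xi(n')\overline{\psi_\xi(n)}$ is a unimodular constant times
\[
\prod_{i\leq t}\ \prod_{l\in I_i,\ l>t}\ee\bigl((n_i'-n_i)\tau_i\,n_l\bigr)\, .
\]
The digits $n_l$ occurring here have distinct indices, so the average over the class factorises. As $\tau_t\notin\ZZ$, $Q$ is odd and $|n'_t-n_t|\in\{1,2\}$, we have $(n_t'-n_t)\tau_t\in Q^{-1}\ZZ\setminus\ZZ$. Thus, each $l\in I_t$ contributes a factor of modulus at most $\varrho_Q$, where $0<\varrho_Q<1$ depends only on $Q$. Since $\card I_t\geq(t+1)^2\geq(\log_3h)^2$, we arrive at
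\[
|\langle S^h\psi_\xi,\psi_\xi\rangle|\,\leq\,\varrho_Q^{(\log_3h)^2}\, .
\]
This is summable in $h$, so $\sigma_{\psi_\xi}$ has a continuous density.
\end{proof}

Let $\cA_Q$ be the span of all $\eta\psi_\xi$ with periodic $\eta$ and $\xi\in Q^{-1}\ZZ^2$. This is the algebra of sequences that, for some $N$, depend only on $n\bmod N$ and $X(n)\bmod Q$. It contains every function of $X_r\bmod Q$. Let $\cR_Q$ be its closure in $\ell^\infty(\ZZ)$ with respect to the Weyl seminorm
\[
\|F\|_{\mathsf w}\,=\,\limsup_{N\to\infty}\,\sup_{k\in\ZZ}\,\frac1N\sum_{n=k+1}^{k+N}|F(n)|\, .
\]
For odd $q$, let $E_q$ be the set of $g\in(\ZZ/q\ZZ)^2$ for which $g/q$ is resonant, and define
\[
K_q(z)\,=\,q^{-2}\sum_{g\in E_q}\ee(g\cdot z/q)\, ,\qquad z\in(\ZZ/q\ZZ)^2\, .
\]

\begin{lemma}[coprime moduli]\label{lem:coprime}
Let $q,Q$ be odd and coprime, let $Y=X_r\bmod q$ for some $r$, and let $y\in(\ZZ/q\ZZ)^2$.
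\begin{itemize}
\item[(a)] $\cR_Q$ is a shift-invariant algebra, and each of its members has a uniform mean.
\item[(b)] For $F\in\cR_Q$, we have $M(F\,\one_{\{Y=y\}})=q^{-2}M(F)$.
\item[(c)] For $F\in\cA_Q$, we have $PF\in\cA_Q$ and $P(F\,\one_{\{Y=y\}})=(PF)\cdot K_q(Y-y)$.
\item[(d)] If $q$ is prime, then $|K_q(z)|\geq1/(3q)$ for all $z$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Ad (a):} Uniform means exist on $\cA_Q$ by Lemma~\ref{lem:types}(a), and they pass to Weyl limits. Products are handled by $\|FG-F'G'\|_{\mathsf w}\leq\|G\|_\infty\|F-F'\|_{\mathsf w}+\|F'\|_\infty\|G-G'\|_{\mathsf w}$, where one chooses $F'\in\cA_Q$ before $G'\in\cA_Q$. If $n$ and $n+h$ lie in the same $k$-block, then $X(n+h)-X(n)$ equals the corresponding increment of the periodic sequence $X-X_k$. So there is a periodic unimodular $\eta$ with $\|S^h\psi_\xi-\eta\psi_\xi\|_{\mathsf w}\leq2|h|3^{-k}$. This gives shift invariance.

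\smallskip
\noindent\textbf{Ad (b) and (c):} By linearity and, for (b), by approximation, we may take $F=\eta\psi_\xi$. We have
\[
\one_{\{Y=y\}}\,=\,q^{-2}\sum_{g\in(\ZZ/q\ZZ)^2}\ee\bigl(g\cdot(Y-y)/q\bigr)\, ,
\]
and the product of $F$ with the summand for $g$ is a periodic multiple of $\psi_{\xi+g/q}$. For $g\neq0$, we have $\xi+g/q\notin\ZZ^2$, so (b) follows from Lemma~\ref{lem:types}(a).

Next, $(\xi_1+s^2\xi_2)+(g_1+s^2g_2)/q$ is an integer precisely if both summands are. The first condition depends on $s\bmod Q$, and the second on $s\bmod q$. By the Chinese remainder theorem, $\xi+g/q$ is resonant if and only if $\xi$ is resonant and $g\in E_q$. As $P$ commutes with periodic multipliers, (c) follows from Lemma~\ref{lem:types}(b) and (c).

\smallskip
\noindent\textbf{Ad (d):} There are $(q+1)/2$ squares modulo $q$, so $E_q$ is a union of $(q+1)/2$ lines through the origin. In particular, $K_q(0)\geq\frac12$. For $z\neq0$, the sum of $\ee(g\cdot z/q)$ over a line is $q$ for the one line orthogonal to $z$, and zero for all others. Correcting for the origin, we see that $q^2K_q(z)$ equals $-(q-1)/2$ or $(q+1)/2$.
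\end{proof}

Unions of half of the lines in a finite plane are familiar from the theory of difference sets \cite{Dil}. By (d), the kernel $K_q$ has $\ell^1$-norm at least $q/3$, although its Fourier transform takes only the values $0$ and $1$. It will replace the Kahane--Salem measures.

\section{An exotic tiling of the line}\label{sec:tiling}

Fix non-decreasing functions $\Phi,\Psi:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{eq:gauges}
\Phi(t)\,=\,o(\sqrt t)\qquad\text{and}\qquad\Psi(t)\,\longrightarrow\,\infty\qquad\text{as }t\to\infty\, .
\end{equation}
We will construct $U:\ZZ\to\NN_0$ with increments $\Delta U(n)=U(n+1)-U(n)=\pm1$, and consider
\[
\vL_\beta\,=\,\{n+\beta\,U(n):n\in\ZZ\}\, ,\qquad0<\beta<1\, .
\]
This is the vertex set of a tiling by intervals of lengths $1\pm\beta$. We start from the periodic tiling in which the two lengths alternate. At stage $j$, a sparse periodic family of long patches is displaced, each by an amount read off from $X_{r_j}$ modulo a prime $q_j$.

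\subsection{The construction}

Let $U_0(n)\in\{0,1\}$ be the parity of $n$. Put $q_0=1$, $m_0=r_0=0$ and $w_1=2$, and write $N_j=2\cdot3^{r_j}$ and $Q_j=q_0q_1\cdots q_j$. For $j=1,2,\ldots$, we make three choices in turn.
\begin{itemize}
\item[(i)] Choose a prime $q_j>q_{j-1}$ so large that, with $w_{j+1}=4q_j^2w_j$,
\begin{equation}\label{eq:q}
3j/q_j\,\leq\,2^{-j-5}q_{j-1}^{-4}\qquad\text{and}\qquad j\,\Phi(w_{j+1})/q_j\,\leq\,2^{-j}\, .
\end{equation}
This is possible by \eqref{eq:gauges}, and $q_j$ is odd.
\item[(ii)] Choose an integer $m_j>m_{j-1}$ with $\Psi(m_j)\geq w_{j+1}$.
\item[(iii)] Choose an integer $r_j>\max\{r_{j-1},m_j\}$ so large that $\ell'_j:=3^{m_j+1}w_{j+1}\leq N_j/(4q_j^4)$, and that there is a multiple $\ell_j\geq4w_{j+1}$ of $N_{j-1}$ with
\begin{equation}\label{eq:p}
j/q_j\,\leq\,p_j\,:=\,\ell_j/N_j\,\leq\,2j/q_j\, .
\end{equation}
\end{itemize}

As in a Toeplitz sequence, each stage may alter tiles only in its own arithmetic progression
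\[
D_j\,=\,\tfrac12(3^{m_j}-1)+3^{m_j+1}\ZZ\, .
\]
The elements of $D_j$ have the digits $n_0=\cdots=n_{m_j-1}=1$ and $n_{m_j}=0$. So these sets are disjoint, and
\begin{equation}\label{eq:D}
\bigcup_{i>j}D_i\,\subset\,\tfrac12(3^{m_{j+1}}-1)+3^{m_{j+1}}\ZZ\, .
\end{equation}
The patches to be displaced are indexed by
\[
\vP_j\,=\,\{3^{r_j},\ldots,3^{r_j}+\ell_j-1\}+N_j\ZZ\, ,
\]
which has density $p_j$. We define an $N_j$-periodic staircase $H_j$ by describing it on $\{0,\ldots,N_j\}$. It starts with $H_j(0)=0$. We have $\Delta H_j(n)=2$ for the $w_{j+1}/2$ largest odd $n\in D_j$ with $n<3^{r_j}$. We have $\Delta H_j(n)=-2$ for the $w_{j+1}/2$ smallest even $n\in D_j$ with $n\geq3^{r_j}+\ell_j-1$. All other increments vanish.

Thus $H_j=w_{j+1}$ on $\vP_j$. Consecutive elements of $D_j$ of equal parity are $2\cdot3^{m_j+1}$ apart, so $\vS_j=\{H_j\neq0\}$ lies within distance $\ell_j'$ of $\vP_j$. Therefore,
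\begin{equation}\label{eq:dens}
\dens(\vS_j\setminus\vP_j)\,\leq\,\tfrac12q_j^{-4}\, ,\qquad\dens(\vS_j)\,\leq\,3j/q_j\, ,\qquad\sum_{j\geq1}\dens(\vS_j)\,\leq\,\tfrac1{32}\, .
\end{equation}
Both $\ell_j$ and $\ell'_j$ are at most $3^{r_j}/48$. So each maximal interval of $\vS_j$, enlarged by $\ell_j$ on both sides, lies in one $r_j$-block, whose centre is an odd multiple of $3^{r_j}$. Consequently,
\begin{equation}\label{eq:const}
Y_j\,:=\,X_{r_j}\bmod q_j\quad\text{satisfies}\quad Y_j(t+n)=Y_j(t)\quad\text{for } t\in\vS_j\text{ and }|n|\leq\ell_j\, .
\end{equation}
If $[-N,N]$ meets $2k\geq2$ of these blocks, then $N\geq(2k-\frac32)3^{r_j}\geq kN_j/4$. Each of them contains $N_j\dens(\vS_j)$ points of $\vS_j$, which gives
\begin{equation}\label{eq:count}
\card(\vS_j\cap[-N,N])\,\leq\,(2N+1)\cdot12j/q_j\qquad\text{for all }N\geq0\, .
\end{equation}

For $y\in(\ZZ/q_j\ZZ)^2$, represented by $0\leq y_1,y_2<q_j$, put
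\[
V_j(y)\,=\,2q_j^2+y_1+2q_jy_2\, .
\]
Then $2q_j^2\leq V_j<4q_j^2$, and the difference $V_j(x)-V_j(y)$ determines $x-y$. Finally, define
\[
U_j\,=\,\min\{H_j,\,w_jV_j(Y_j)\}\, ,\qquad W_j\,=\,U_0+\cdots+U_{j-1}\, ,\qquad U\,=\,\sum_{j\geq0}U_j\, .
\]
The last sum is finite at every point, as $U_j(n)=0$ for $|n|<3^{r_j}/2$. We have $U_j=w_jV_j(Y_j)$ on $\vP_j$. Moreover, $W_j\in\cA_{Q_{j-1}}$, and $0\leq W_j<w_j$ by induction.

For $j\geq1$, both entries of the minimum are even. By \eqref{eq:const}, the increment $\Delta U_j(n)$ vanishes outside $D_j$. It lies in $\{0,2\}$ for odd $n$, where $\Delta U_0(n)=-1$, and in $\{0,-2\}$ for even $n$, where $\Delta U_0(n)=1$. As the $D_j$ are disjoint, all increments of $W_j$ and of $U$ are $\pm1$.

We will compare $U$ with the simpler sequence
\[
U_j^\sharp\,=\,W_j+w_j\,\one_{\vP_j}V_j(Y_j)\, .
\]
The two agree outside $(\vS_j\setminus\vP_j)\cup\bigcup_{i>j}\vS_i$. From \eqref{eq:q}, \eqref{eq:dens} and \eqref{eq:count}, we get
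\begin{equation}\label{eq:close}
\udens\{U\neq U_j^\sharp\}\,\leq\,\tfrac12q_j^{-4}+\sum_{i>j}12i/q_i\,\leq\,q_j^{-4}\, .
\end{equation}
As each $U_j^\sharp$ is bounded, this implies $\udens\{U>A\}\to0$ as $A\to\infty$.

\subsection{Long-range order}

\begin{lemma}[order properties]\label{lem:order}
The sequence $U$ has the following properties.
\begin{itemize}
\item[(a)] For all $n,h\in\ZZ$ and $j\geq1$, we have $|U(n+h)-U(n)|\leq w_{j+1}+2\lceil|h|\,3^{-m_{j+1}}\rceil$. In particular, $U(n+h)-U(n)=o(|h|)$ uniformly in $n$.
\item[(b)] Every finite word has a uniform frequency in $\Delta U$, and every word that occurs does so with bounded gaps.
\item[(c)] The averages of $\Phi(U+1)$ over $\{-N,\ldots,N\}$ are bounded.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Ad (a):} We have $0\leq W_{j+1}<w_{j+1}$. The increments of $U-W_{j+1}$ have modulus at most $2$, and they vanish outside the progression in \eqref{eq:D}.

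\smallskip
\noindent\textbf{Ad (b):} The indicator of the occurrences of a word in $\Delta W_{j+1}$ is a polynomial in shifts of $W_{j+1}$. It has a uniform mean by Lemma~\ref{lem:coprime}(a). By \eqref{eq:D}, these indicators converge to the one for $\Delta U$ in the Weyl seminorm. This gives uniform frequencies.

Given $N$, take $j\geq1$ with $N<(3^{m_{j+1}}-1)/2$, and put $r=\max\{r_j,m_{j+1}\}$. Consider the multiples $n$ of $2\cdot3^{(r+1)^3}$ for which $X(n)\equiv0\bmod Q_j$. By Lemma~\ref{lem:coprime}(a) and (b), they have positive uniform density, and hence bounded gaps. Let $n$ be one of them, and let $|t|\leq N$. The non-zero digits of $t$ have index less than $r$, and those of $n$ have index at least $(r+1)^3$. No monomial of $X$ links the two groups, so $X_{r_i}(n+t)=X(n)+X_{r_i}(t)$ for $i\leq j$. Also, $n$ is a multiple of $N_j$. Hence $W_{j+1}(n+t)=W_{j+1}(t)$. The progression in \eqref{eq:D} avoids $[n-N,n+N]$ and $[-N,N]$. We conclude that $U(n+t)-U(n)=U(t)-U(0)$ for all $|t|\leq N$.

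\smallskip
\noindent\textbf{Ad (c):} If $j$ is the largest index with $n\in\vS_j$, then $U(n)+1\leq w_{j+1}$. Therefore, we have $\Phi(U+1)\leq\Phi(2)+\sum_j\Phi(w_{j+1})\one_{\vS_j}$. By \eqref{eq:count} and \eqref{eq:q}, the averages are at most $\Phi(2)+12$.
\end{proof}

It follows that $\vL_\beta$ is a repetitive Delone set of density $1$, with finite local complexity and uniform patch frequencies. So its Dirac comb has an autocorrelation $\gamma$, which is the same for all van Hove sequences and for all members of the hull of $\vL_\beta$.

\subsection{Atoms of the singular component}

For $W:\ZZ\to\NN_0$ and $n,u\in\ZZ$, define
\[
c_W(n,u)\,=\,\sum_{b\in\ZZ}\bigl\langle PS^n\one_{\{W=b+u\}},\,\one_{\{W=b\}}\bigr\rangle\, .
\]
The series converges absolutely, since $\sum_b\|\one_{\{W=b\}}\|^2\leq1$. For a second sequence $W'$, we have $\sum_b\|\one_{\{W=b\}}-\one_{\{W'=b\}}\|^2\leq2\dens\{W\neq W'\}$. The Cauchy--Schwarz inequality thus gives
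\begin{equation}\label{eq:stable}
|c_W(n,u)-c_{W'}(n,u)|\,\leq\,3\,\bigl(\dens\{W\neq W'\}\bigr)^{1/2}\, .
\end{equation}

\begin{lemma}[atoms]\label{lem:atoms}
Let $\beta$ be irrational, and assume that $\gamma_{\sing}$ agrees with a measure $\mu$ on an open set $O$. Then $\mu(\{n+\beta u\})=c_U(n,u)$ for all $n,u\in\ZZ$ with $n+\beta u\in O$.
\end{lemma}

\begin{proof}
Put $x=n+\beta u$. Take $f\in\Ccinf(\RR)$ with $\|f\|_2=1$, and let $f_\eps=\eps^{-1/2}f(\cdot/\eps)$. The functions $g_\eps=f_\eps*\widetilde{f_\eps}$ satisfy $|g_\eps|\leq g_\eps(0)=1$, and their supports shrink to $\{0\}$. With $F_\eps=f_\eps*\delta_{\vL_\beta}$, dominated convergence and Lemma~\ref{lem:proj} give
\[
\mu(\{x\})\,=\,\lim_{\eps\to0}\,(\gamma_{\sing}*g_\eps)(x)\,=\,\lim_{\eps\to0}\,\langle PT_xF_\eps,F_\eps\rangle\, .
\]
Keeping only the points with $U\leq A$ turns $F_\eps$ into
\[
F_{\eps,A}\,=\,\sum_{a=0}^AJ_{f_\eps(\cdot-\beta a)}\one_{\{U=a\}}\, .
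\]
For small $\eps$, the translates of $f_\eps$ by $\vL_\beta$ have disjoint supports. As $U(t)=o(|t|)$, we get $\|F_{\eps,A}\|\leq\|F_\eps\|=1$ and $\|F_\eps-F_{\eps,A}\|^2\leq\udens\{U>A\}$. So the truncation changes the inner product by at most $2(\udens\{U>A\})^{1/2}$. By Lemma~\ref{lem:J},
\[
\langle PT_xF_{\eps,A},F_{\eps,A}\rangle\,=\,\sum_{a,b=0}^A\,\sum_{h\in\ZZ}\bigl\langle PS^h\one_{\{U=a\}},\one_{\{U=b\}}\bigr\rangle\;g_\eps\bigl(x-h-\beta(a-b)\bigr)\, .
\]
Since $\beta$ is irrational, only the terms with $h=n$ and $a=b+u$ remain for small $\eps$. Letting first $\eps\to0$ and then $A\to\infty$ proves the claim.
\end{proof}

\begin{proposition}[contribution of one stage]\label{prop:stage}
Fix $j\geq1$. For $v\in\ZZ$, let $R_j(v)$ be the number of pairs $(x,y)$ with $V_j(x)-V_j(y)=v$. If $0<|v|<2q_j^2$, and if $n$ is even with $|n|\leq w_{j+1}$, then
\[
\bigl|c_{U_j^\sharp}(n,w_jv)\bigr|\,\geq\,\frac{p_j\,R_j(v)}{12\,q_j^3}\, .
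\]
\end{proposition}

\begin{proof}
We drop the index $j$, except that we write $Q=Q_{j-1}$. For $0\leq a<w$, put $F_a=\one_{\vP}\one_{\{W=a\}}\in\cA_Q$. Outside $\vP$, the values of $U^\sharp$ lie in $[0,w)$. On $\vP$, they have the form $a+wV(y)$, and the indicator of this level set is $F_a\one_{\{Y=y\}}$. Since $0<|v|<\min V$, two values that differ by $wv$ are both of the second kind, with the same $a$. Hence
\[
c_{U^\sharp}(n,wv)\,=\,\sum_{V(x)-V(y)=v}\ \sum_a\bigl\langle S^nP(F_a\one_{\{Y=x\}}),\,F_a\one_{\{Y=y\}}\bigr\rangle\, .
\]
By Lemma~\ref{lem:coprime}(c), we have $P(F_a\one_{\{Y=x\}})=(PF_a)K_q(Y-x)$. As $|n|\leq\ell/4$, property \eqref{eq:const} shows that $S^nY=y$ wherever $F_a\one_{\{Y=y\}}\neq0$. So the inner product equals
\[
K_q(y-x)\,M\bigl((S^nPF_a)\,F_a\,\one_{\{Y=y\}}\bigr)\,=\,q^{-2}K_q(y-x)\,\langle S^nPF_a,F_a\rangle\, ,
\]
where we have applied Lemma~\ref{lem:coprime}(b) to $(S^nPF_a)F_a\in\cR_Q$. The difference $z_v=y-x$ is determined by $v$, and we obtain
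\begin{equation}\label{eq:exact}
c_{U^\sharp}(n,wv)\,=\,q^{-2}R(v)\,K_q(z_v)\,\zeta(n)\, ,\qquad\text{where}\quad\zeta(n)\,=\,\sum_a\langle S^nPF_a,F_a\rangle\, .
\end{equation}

In view of Lemma~\ref{lem:coprime}(d), it remains to show $|\zeta(n)|\geq p/4$. The sequences $G_a=\one_\vP\one_{\{U_0=a\}}$ are periodic, so $PG_a=G_a$. As $n$ is even and $|n|\leq\ell/4$,
\[
\sum_a\langle S^nPG_a,G_a\rangle\,=\,\dens\bigl(\vP\cap(\vP-n)\bigr)\,\geq\,\tfrac34p\, .
\]
We have $W=U_0$ outside $\bigcup_{1\leq i<j}\vS_i$. This set is $N_{j-1}$-periodic, with density at most $\frac1{32}$ by \eqref{eq:dens}. Since $\ell$ is a multiple of $N_{j-1}$, its intersection with $\vP$ has density at most $p/32$. Therefore,
\[
\sum_a\|F_a-G_a\|^2\,\leq\,p/16\, ,\qquad\text{while}\qquad\sum_a\|F_a\|^2\,=\,\sum_a\|G_a\|^2\,=\,p\, .
\]
By the Cauchy--Schwarz inequality, $|\zeta(n)|\geq\frac34p-2\sqrt{p}\,\sqrt{p/16}=p/4$.
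\end{proof}

\begin{remark}[relation to the first counterexample]
Equation~\eqref{eq:exact} can be written as $c_{U_j^\sharp}(n,w_jv)=\zeta(n)\,\vO_j(\{\beta w_jv\})$, where
\[
\vO_j\,=\,q_j^{-2}\sum_{x,y}K_{q_j}(y-x)\,\delta_{\beta w_j(V_j(x)-V_j(y))}\, .
\]
Parseval's identity gives $0\leq\widehat{\vO_j}\leq1$, whereas $\|\vO_j\|\geq q_j/3$. Up to the factor $\zeta(n)$, the atoms in question are thus those of $\vO_j*\delta_{2\ZZ}$, a term of the form \eqref{eq:MRS} with its gap filled in. They are invisible in $\gamma$, which equals $\delta_0$ near the origin. \exend
\end{remark}

\subsection{Failure of the decomposition}

\begin{theorem}[a tiling without generalised Eberlein decomposition]\label{thm:main}
Let $\Phi$ and $\Psi$ be as in \eqref{eq:gauges}. There is a sequence $U:\ZZ\to\NN_0$ with increments $\pm1$ such that, for every $0<\beta<1$, the set $\vL_\beta=\{n+\beta U(n):n\in\ZZ\}$ and its autocorrelation $\gamma$ have the following properties.
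\begin{itemize}
\item[(a)] $\vL_\beta$ is a repetitive Delone set with uniform patch frequencies, in which neighbouring points have distance $1-\beta$ or $1+\beta$.
\item[(b)] We have $\card\bigl((\vL_\beta-\vL_\beta)\cap[x,x+1]\bigr)=O(\Psi(|x|))$ as $|x|\to\infty$.
\item[(c)] $\vL_\beta$ is covered by the translates $(a-1)\beta+\ZZ$ with $a\in\NN$, and the index $a(x)$ from Theorem~\ref{thm:moment} satisfies
\[
\limsup_{N\to\infty}\frac1{2N}\sum_{x\in\vL_\beta\cap[-N,N]}\Phi(a(x))\,<\,\infty\, .
\]
\item[(d)] If $\beta$ is rational, then $\gamma$ has a generalised Eberlein decomposition. If $\beta$ is irrational, then neither $\gamma_{\ac}$ nor $\gamma_{\sgc}$ is a measure on any neighbourhood of the origin.
\end{itemize}
\end{theorem}

\begin{remark}[sharpness]
By (c), the square root in Theorem~\ref{thm:moment} cannot be replaced by any non-decreasing function of smaller order. The same holds for Corollary~\ref{cor:cps} with $m=1$. To see this, take $L=\ZZ+\beta\ZZ$ and $(n+\beta u)^\star=u$. This scheme has the discrete internal space $\ZZ\subset\RR$, to which the proof of the corollary applies unchanged. By (b), the bound on the number of differences per unit interval, which characterises Meyer sets, cannot be replaced by any unbounded rate. \exend
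\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) was noted after Lemma~\ref{lem:order}. Part (c) follows from Lemma~\ref{lem:order}(a) and (c), since $a(n+\beta U(n))\leq U(n)+1$.

\smallskip
\noindent\textbf{Ad (b):} A difference has the form $h+\beta u$ with $u=U(n+h)-U(n)$, so that $|u|\leq|h|$. If it lies in $[x,x+1]$, then $|h|\leq H:=(|x|+1)/(1-\beta)$. For large $|x|$, take $j\geq1$ with $3^{m_j}\leq H<3^{m_{j+1}}$. Then $m_j\leq\log_3H\leq|x|$, and Lemma~\ref{lem:order}(a) gives
\[
|u|\,\leq\,w_{j+1}+2\,\leq\,\Psi(m_j)+2\,\leq\,\Psi(|x|)+2\, .
\]
For each $u$, at most two values of $h$ are possible.

\smallskip
\noindent\textbf{Ad (d):} For rational $\beta$, the set $\vL_\beta$ lies in a lattice, and Theorem~\ref{thm:moment} applies. Let $\beta$ be irrational. We have $\gamma_{\ac}=\gamma-\gamma_{\sing}$ and $\gamma_{\sgc}=\gamma_{\sing}-\gamma_{\pp}$, and $\gamma_{\pp}$ is a measure by Lemma~\ref{lem:eberlein}. If the claim fails, then $\gamma_{\sing}$ thus agrees with a measure $\mu$ on an open set containing $[-2/k,2/k]$, for some $k\in\NN$.

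Take any $j$ with $q_j^2\geq2k$. Divide the circle $\RR/2\ZZ$ into $k$ arcs of length $2/k$, and sort the $q_j^2$ points $y\in(\ZZ/q_j\ZZ)^2$ according to the arc containing $\beta w_jV_j(y)$. By the Cauchy--Schwarz inequality, at least $q_j^4/k-q_j^2\geq q_j^4/(2k)$ ordered pairs $x\neq y$ share an arc. Let $\cV$ be the set of the corresponding differences $V_j(x)-V_j(y)$. Then $0<|v|<2q_j^2$ for all $v\in\cV$, and
\[
\card\cV\,\leq\,4q_j^2\, ,\qquad\sum_{v\in\cV}R_j(v)\,\geq\,\frac{q_j^4}{2k}\, .
\]
For each $v\in\cV$, there is an even integer $n_v$ with $|n_v+\beta w_jv|\leq2/k$. It satisfies $|n_v|\leq2q_j^2w_j+2\leq w_{j+1}$. The points $n_v+\beta w_jv$ are distinct, as $\beta$ is irrational. Combining Lemma~\ref{lem:atoms}, the estimates \eqref{eq:close} and \eqref{eq:stable}, Proposition~\ref{prop:stage} and \eqref{eq:p}, we find
\begin{align*}
|\mu|\bigl([-2/k,2/k]\bigr)\,&\geq\,\sum_{v\in\cV}|c_U(n_v,w_jv)|\,\geq\,\sum_{v\in\cV}\Bigl(\bigl|c_{U_j^\sharp}(n_v,w_jv)\bigr|-3q_j^{-2}\Bigr)\\
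&\geq\,\frac{p_j}{12q_j^3}\cdot\frac{q_j^4}{2k}-12\,\geq\,\frac{j}{24k}-12\, .
\end{align*}
The left-hand side is finite and independent of $j$. This is a contradiction for large $j$.
\end{proof}

\begin{cor}[all dimensions]\label{cor:all}
For every $d\geq1$, there is a repetitive Delone set $\vL\subset\RR^d$ with finite local complexity and uniform patch frequencies, such that neither the absolutely continuous nor the singular continuous part of its diffraction is the Fourier transform of a measure. In particular, neither part is the diffraction of any translation-bounded measure, and no member of the hull of $\vL$ has a refined Eberlein decomposition.
\end{cor}

\begin{proof}
Fix an irrational $\beta\in(0,1)$, and let $\gamma$ be the autocorrelation of $\vL_\beta$. Let $\vG\subset\ZZ$ be the set of positions of the symbol $+1$ in a two-sided Rudin--Shapiro sequence. It is repetitive, has uniform patch frequencies, and has diffraction $\frac14\delta_\ZZ+\frac14\lambda$, see \cite[Sec.~10.2]{TAO}. The product $\vL=\vL_\beta\times\vG^{d-1}$ inherits the stated order properties, and its diffraction is the product of the diffractions of the factors. A product of positive measures with a singular factor is singular. So the absolutely continuous part is the Fourier transform of $4^{1-d}\,\gamma_{\ac}\otimes\delta_0\otimes\cdots\otimes\delta_0$, which is not a measure by Theorem~\ref{thm:main}(d). Lemma~\ref{lem:eberlein} gives the claim for the singular continuous part. The last statement follows since autocorrelations are measures, and since all members of the hull have the same diffraction.
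\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.-P.~Allouche and P.~Liardet, Generalized Rudin--Shapiro sequences, \emph{Acta Arith.} \textbf{60} (1991), 1--27.

\bibitem{AG74} L.~Argabright and J.~Gil de Lamadrid, Fourier analysis of unbounded measures on locally compact abelian groups, \emph{Mem. Amer. Math. Soc.} no.~145 (1974).

\bibitem{Auj} J.-B.~Aujogue, Pure point/continuous decomposition of translation-bounded measures and diffraction, arXiv:1510.06381.

\bibitem{TAO} M.~Baake and U.~Grimm, \emph{Aperiodic Order. Vol.~1: A Mathematical Invitation}, Cambridge University Press (2013).

\bibitem{BSS} M.~Baake, T.~Spindeler and N.~Strungaru, On eigenmeasures under Fourier transform, \emph{J. Fourier Anal. Appl.} \textbf{29} (2023).

\bibitem{BS} M.~Baake and N.~Strungaru, A note on tempered measures, \emph{Colloq. Math.} \textbf{172} (2023), 15--30.

\bibitem{Dil} J.~F.~Dillon, \emph{Elementary Hadamard Difference Sets}, PhD thesis, University of Maryland (1974).

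\bibitem{Ebe} W.~F.~Eberlein, The point spectrum of weakly almost periodic functions, \emph{Michigan Math. J.} \textbf{3} (1955/56), 137--139.

\bibitem{Fav} S.~Favorov, The crystalline measure that is not a Fourier quasicrystal, \emph{Anal. Math.} \textbf{50} (2024).

\bibitem{FM} N.~P.~Frank and N.~Ma\~nibo, Spectral theory of spin substitutions, \emph{Discrete Contin. Dyn. Syst.} \textbf{42} (2022).

\bibitem{GA90} J.~Gil de Lamadrid and L.~Argabright, Almost periodic measures, \emph{Mem. Amer. Math. Soc.} \textbf{85}, no.~428 (1990).

\bibitem{Hof} A.~Hof, On diffraction by aperiodic structures, \emph{Commun. Math. Phys.} \textbf{169} (1995), 25--43.

\bibitem{KS} J.-P.~Kahane and R.~Salem, Sur les ensembles lin\'eaires ne portant pas de pseudomesures, \emph{C. R. Acad. Sci. Paris} \textbf{243} (1956), 1185--1187.

\bibitem{Kol} M.~N.~Kolountzakis, Fourier pairs of discrete support with little structure, \emph{J. Fourier Anal. Appl.} \textbf{22} (2016), 1--5.

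\bibitem{Lag96} J.~C.~Lagarias, Meyer's concept of quasicrystal and quasiregular sets, \emph{Commun. Math. Phys.} \textbf{179} (1996), 365--376.

\bibitem{LSS} D.~Lenz, T.~Spindeler and N.~Strungaru, Pure point diffraction and mean, Besicovitch and Weyl almost periodicity, arXiv:2006.10821.

\bibitem{LS} D.~Lenz and N.~Strungaru, Diffraction as a unitary representation and the orthogonality of measures with respect to the reflected Eberlein convolution, arXiv:2402.01044.

\bibitem{LO15} N.~Lev and A.~Olevskii, Quasicrystals and Poisson's summation formula, \emph{Invent. Math.} \textbf{200} (2015), 585--606.

\bibitem{MN} J.~Mathew and M.~G.~Nadkarni, A measure preserving transformation whose spectrum has Lebesgue component of multiplicity two, \emph{Bull. London Math. Soc.} \textbf{16} (1984), 402--406.

\bibitem{MRS} J.~Maz\'a\v{c}, C.~Richard and N.~Strungaru, On almost periodicity in crystalline measures, arXiv:2605.23884.

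\bibitem{Mey72} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland (1972).

\bibitem{MoSt} R.~V.~Moody and N.~Strungaru, Almost periodic measures and their Fourier transforms, in: \emph{Aperiodic Order. Vol.~2: Crystallography and Almost Periodicity}, Cambridge University Press (2017), 173--270.

\bibitem{SS1} T.~Spindeler and N.~Strungaru, Tempered distributions with translation bounded measure as Fourier transform and the generalized Eberlein decomposition, arXiv:2105.03382.

\bibitem{SS2} T.~Spindeler and N.~Strungaru, Semi-measures and their Fourier transform, arXiv:2111.03304.

\bibitem{Str17} N.~Strungaru, On the Fourier transformability of strongly almost periodic measures, arXiv:1704.04778.

\bibitem{Str20} N.~Strungaru, On the Fourier analysis of measures with Meyer set support, \emph{J. Funct. Anal.} \textbf{278} (2020), 108404; arXiv:1807.03815.

\bibitem{Str21} N.~Strungaru, Why do (weak) Meyer sets diffract?, arXiv:2101.10513.

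\end{thebibliography}

\end{document}
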